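\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\C}{\mathcal C}
\newcommand{\Lo}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hB}{\widehat B}
\newcommand{\tB}{\widetilde B}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ran}{\operatorname{ran}}

\title{\bf Two-Sample Instrumental Kernel Regression:\\ Minimax Rates With and Without Identification}
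\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonparametric instrumental regression with a Hilbert-valued outcome, based on $m$ observations of the regressor and the instrument and $n$ observations of the instrument and the outcome. Existing guarantees for kernel estimators reach the classical rate only when $m$ is polynomially larger than $n$. We show that a cross-fitted estimator reaches it with $m\asymp n$ if the model is identified and the first stage is regular enough. The underlying bound holds for general link conditions and for targets outside the hypothesis space. For polynomial link conditions we then determine the minimax rate in both sample sizes, up to constants. It is the sum of three terms: the classical rate at $\min\{n,m\}$, a many-instruments term caused by a rough first stage, and a term that appears only when identification fails. Each of the three can dominate.
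\end{abstract}

\section{Introduction}
Instrumental variable (IV) studies often combine two data sets. One records how an instrument $Z$ moves a regressor $X$, and the other records how it moves an outcome $Y$, which may be a number, a curve or a distribution. With $Y$ in a separable Hilbert space $\Y$, the model is
\begin{equation}\label{eq:model}
Y=F_0(X)+U,\qquad \E[U\mid Z]=0,
\end{equation}
and one observes $m$ copies of $(X,Z)$ and $n$ copies of $(Z,Y)$. We ask how the best possible accuracy depends on $n$ and $m$.

\paragraph{Classical IV regression.}
For one sample of triples and an identified model, minimax rates under link conditions are due to Chen and Reiss \cite{CR}. In Gaussian inverse problems with a noisy operator, Hoffmann and Reiss \cite{HR} obtain rates governed by the larger of the two noise levels. Upper bounds for minimum-norm solutions of non-identified models appear in \cite{BF,Ben}.

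\paragraph{Machine-learning IV regression.}
The kernel IV (KIV) estimator was introduced in \cite{SSG}. Meunier, Li, Christensen and Gretton \cite{MLCG} prove that it is minimax optimal in $n$ when $m$ is much larger than $n$. They ask whether $m\asymp n$ can suffice with fixed features, as it does for learned features under a maximal smoothness condition \cite{Kim}. The closest work is that of Baquet and Van Bever \cite{BV}, whose framework we use. They extend KIV to Hilbert-valued outcomes, general link conditions and misspecified targets. When $m\asymp n$, the first-stage error dominates their bound. They leave open lower bounds in the misspecified case and lower bounds involving both sample sizes.

\paragraph{Many instruments.}
Removing the first-stage bias by sample splitting goes back to \cite{AK,AIK}. The idea has been carried to nonparametric models with discrete instruments \cite{BKL,LKB} and to linear models with unpaired samples \cite{Sch}; see \cite{GRR} for a related debiasing. In linear models, the strength of $K$ weak instruments must be compared with $\sqrt K$ \cite{CS,MS}. Our basic estimator is a kernel version of these methods, and the second term below is a nonparametric form of this threshold.

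\paragraph{Contributions.}
Let $\beta$ be the smoothness of the target, $p$ the eigenvalue exponent, $b$ the degree of ill-posedness, $\gamma$ the index of the error norm and $\rho\in(0,1)$ the roughness of the first stage. Put $N=\min\{n,m\}$, with $a=1$ for identified models and $a=0$ when identification is not assumed. We show that the minimax squared error is of order
\begin{equation}\label{eq:rate}
\mathcal R_a(n,m)=N^{-\frac{\beta-\gamma}{\beta+p+b}}
+(Nm)^{-\frac{\beta-\gamma}{\beta+p+2b+\rho(1+b-p)}}
+(1-a)\,m^{-\frac{\beta+b}{2+2b}}.
\end{equation}
This holds for $1-p\le\beta<2+b$ under a compatibility condition on the exponents (Corollary~\ref{cor:minimax}). For general link conditions we give a non-asymptotic bound that improves the dependence on $m$ in \cite[Theorem~1]{BV}, together with lower bounds. Our estimators modify KIV; we make no claim about KIV itself.

\paragraph{Organisation of the paper.}
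Sections~\ref{sec:not}--\ref{sec:sol} fix the notation, the estimator and its target. Section~\ref{sec:rates} states the results, and Section~\ref{sec:conc} lists what remains open. Appendix~\ref{app:aux} collects auxiliary lemmas and Appendix~\ref{app:proofs} proves the theorems.

\section{Notations}\label{sec:not}
Let $k_X,k_Z$ be kernels with reproducing kernel Hilbert spaces $H,H_Z$, feature maps $\Phi_X,\Phi_Z$ and embeddings $\I_X,\I_Z$ into $L_2(X),L_2(Z)$. Write $\C=\I_X^*\I_X$ and $\Lo_X=\I_X\I_X^*$, with positive eigenvalues $\mu_1\ge\mu_2\ge\cdots$, and define $\C_Z,\Lo_Z$ likewise. Almost surely $\Phi_X(X)$ is orthogonal to the kernel of $\I_X$. We therefore remove that kernel and regard $H$ as a subspace of $L_2(X)$.

The interpolation norms are $\|F\|_\gamma=\|\Lo_X^{-\gamma/2}F\|_{L_2}$. On $H$ they equal $\|\C^{(1-\gamma)/2}F\|$. A $\Y$-valued function is an element of $H\otimes\Y$ or $L_2(X)\otimes\Y$, and operators act on the first factor. We write $E_t=\one\{\Lo_X\ge t\}$, $\|h\|_Q^2=\langle h,Qh\rangle$ for $Q\ge0$, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. Constants in $\lesssim$ and $\asymp$ depend only on the exponents and on the constant $\kappa$ of the assumptions.

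\section{Model Description}\label{sec:model}
Let $Tf=\E[f(X)\mid Z]$ and $A=T\I_X$. By \eqref{eq:model}, $F_0\in L_2(X)\otimes\Y$ solves $TF=\E[Y\mid Z]$. The samples $(X_j,Z_j)_{j\le m}$ and $(\widetilde Z_i,\widetilde Y_i)_{i\le n}$ are i.i.d.\ and independent of each other. Fix $\kappa\ge1$.

\begin{assumption}\label{ass:k}
The kernels are measurable and bounded by $\kappa$, the spaces $H,H_Z$ are separable, and $\Lo_X$ is injective.
\end{assumption}

Split the first sample into folds $0,1,2$ of size $m'=\lfloor m/3\rfloor$, and let $\varepsilon,\lambda>0$.

\paragraph{Stage 1}
Let $\hC,\hC_Z$ be the empirical versions of $\C,\C_Z$ on fold $0$. Define
$$\zeta(z)=(\hC_Z+\varepsilon)^{-1/2}\Phi_Z(z),\qquad
\hB_i:H\to H_Z,\quad \hB_ih=\frac1{m'}\sum_{j\in\text{fold }i}h(X_j)\zeta(Z_j).$$

\paragraph{Stage 2}
With $\widehat y=n^{-1}\sum_i\zeta(\widetilde Z_i)\otimes\widetilde Y_i$, set
\begin{equation}\label{eq:est}
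\widehat F=(\hB_1^*\hB_2+\lambda)^{-1}\hB_1^*\widehat y .
\end{equation}
Here and below, an estimator is set to zero if a required inverse does not exist.

The function $\hB_1^*\zeta(z)$ is a ridge estimate of $\E[\Phi_X(X)\mid Z=z]$. KIV uses this estimate as a regressor, so its error enters as a bias. In \eqref{eq:est} it serves as an instrument in a moment equation that the target satisfies however poor the estimate is.

\section{Selected solution}\label{sec:sol}
Let $P$ be the orthogonal projection of $H$ onto $(\ker A)^\perp$. The target in \cite{BV} is the solution of minimal $H$-norm when a solution lies in $H\otimes\Y$. Otherwise it is the solution fixed by the continuous extension of $P$ to $L_2(X)$. In both cases it satisfies
\begin{equation}\label{eq:target}
TF^\dagger=\E[Y\mid Z],\qquad PE_tF^\dagger\to F^\dagger\ \text{ in }L_2\text{ as }t\to0 .
\end{equation}
We use only \eqref{eq:target}. If $T$ is injective, then $P=\Id$ and $F^\dagger=F_0$. In general the target depends on the unknown null space of $T$, and the third term of \eqref{eq:rate} is the cost of learning that space.

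\section{Convergence rates}\label{sec:rates}
\begin{assumption}\label{ass:1}
For some $\alpha_Z\in(0,1]$ and $\beta_Z>\alpha_Z$, we have $\|\Lo_Z^{\alpha_Z/2}u\|_\infty\le\kappa\|u\|$ on $L_2(Z)$, and $A=\Lo_Z^{\beta_Z/2}A_0$ with $\|A_0\|_\HS\le\kappa$. We put $\rho=\alpha_Z/\beta_Z$.
\end{assumption}
\begin{assumption}\label{ass:2}
For some $0<p\le\alpha\le1$ and $\beta>\alpha$, we have $\mu_i\le\kappa i^{-1/p}$ and $\|\cdot\|_\infty\le\kappa\|\cdot\|_\alpha$. The target satisfies \eqref{eq:target} and $\|F^\dagger\|_\beta\le\kappa$. Moreover $\E[\|Y\|^2\mid Z]\le\kappa$.
\end{assumption}
\begin{assumption}\label{ass:link}
There is a continuous, strictly increasing $\varphi$ with $\varphi(0)=0$ and $\varphi(1)=1$ such that, with $\psi(v)=v\varphi(v)$,
$$\kappa^{-1}\|Ph\|_{\psi(\C)}\le\|Ah\|\le\kappa\|h\|_{\psi(\C)}\qquad(h\in H).$$
The function $\psi(v)/v^{\beta-1}$ is nondecreasing on $(0,\|\C\|]$.
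\end{assumption}

These conditions follow from those of \cite[Section~6]{BV}, where $\varphi(v)$ is written $\phi(v^2)$ up to normalisation. The last one is automatic for $\beta\le2$, and reads $\beta\le2+b$ for $\varphi(v)=v^b$. For given kernels, let $\mathcal P_0$ be the set of laws satisfying Assumptions~\ref{ass:k}--\ref{ass:link}, and $\mathcal P_1$ the subset on which $T$ is injective.

All tuning is expressed through a \emph{level} $t\in(0,1]$, to which we attach
$$\lambda=\psi(t),\qquad\varepsilon=\lambda^{1/\beta_Z},\qquad K=\lambda^{-\rho},\qquad\overline K=(t^{-p}\lambda)^{-\rho},\qquad\omega^2=t^\beta\varphi(t).$$
Both $K$ and $\overline K$ are effective numbers of instruments.

\begin{theorem}\label{th:general}
Consider a law in $\mathcal P_a$, $a\in\{0,1\}$. Let $\gamma\in[0,1]$ with $\gamma<\beta$, let $t\in(0,1]$ and $\eta\in(0,1)$, and put
$$\delta_1^2=\frac{t^{-\alpha-p}}{m\varphi(t)}\Big(1+\frac K{m\varphi(t)}\Big),\qquad
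\delta_0^2=\frac1{m\lambda}\Big(t^{-p}+\frac K{m\lambda}\Big).$$
There is a constant $c>0$ such that, if $K\ln(eK/\eta)\le cm$ and $\delta_a^2\le c\eta$, then with probability at least $1-\eta$ the estimator \eqref{eq:est} satisfies
$$\|\widehat F-F^\dagger\|_\gamma^2\lesssim\frac1{\eta^2}\bigg[t^{\beta-\gamma}
+\frac{t^{-\gamma-p}}{N\varphi(t)}\Big(1+\frac K{m\varphi(t)}\Big)
+\frac{1-a}{m\lambda^2}\Big(\omega^2+\frac{K+t^{-2p}}N\Big)\bigg].$$
It suffices here that $A_0$ in Assumption~\ref{ass:1} have operator norm at most $\kappa$.
\end{theorem}

For comparison, \cite[Theorem~1]{BV} requires the $L_2$ error of the first stage to be at most of order $\lambda$, which in general forces $m\gtrsim\lambda^{-2}$. Its bound contains the square of that error times $\lambda^{-2}t^{a(1-\gamma)+\min\{0,\beta-1\}}$. On the other hand, it covers more filters and has exponential tails under a Bernstein condition on the noise.

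To reach \eqref{eq:rate} in all regimes we refine \eqref{eq:est} in two ways, using further independent folds.

\paragraph{Thresholded instrument}
By the Hilbert--Schmidt bound in Assumption~\ref{ass:1}, only few directions of $H$ need high-frequency instruments, and we select them from the data. Let $\hL=\psi(\hC)+\lambda$, $\varepsilon_k=2^{-k}(t^{-p}\lambda)^{1/\beta_Z}$, and
$$O_0=\one\{\hC_Z+\varepsilon\ge\varepsilon_0\},\qquad O_k=\one\{\varepsilon_k\le\hC_Z+\varepsilon<2\varepsilon_k\}\quad(k\ge1).$$
Fix $\vartheta\in(0,1)$. Let $\Pi_0=\Id$. For $k\ge1$, let $\Pi_k$ project onto the left singular vectors of $\hL^{-1/2}\hB_3^*O_k\hB_4\hL^{-1/2}$ with singular value above $\vartheta_k=\vartheta^2/k^2$. Define
$$\tB=\sum_{k\ge0}O_k\hB_1\hL^{-1/2}\Pi_k\hL^{1/2}.$$
For $a=1$, the refined estimator is \eqref{eq:est} with $\tB$ in place of $\hB_1$.

\paragraph{Multilevel iteration}
For $a=0$ we run through the levels $t_l=q^l$, $0\le l\le L$, as in iterated Tikhonov regularisation \cite{HG}. Each level uses its own folds $1,\dots,6$ and its own part of the second sample. Starting from $f_{-1}=0$, set
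\begin{align}
\widetilde d_l&=\big(\tB^*\hB_2+\lambda+\theta\psi(\hC)\big)^{-1}\tB^*(\widehat y-\hB_2f_{l-1}),\label{eq:fit}\\
f_l&=f_{l-1}+\big(\hB_5^*\hB_6+\lambda+\theta_l\one_{\{l>l_0\}}\psi(\hC)\big)^{-1}\hB_5^*\hB_6\widetilde d_l .\label{eq:proj}
\end{align}
Step \eqref{eq:fit} fits the residual, and step \eqref{eq:proj} removes most of the component of the fit in $\ker A$. The refined estimator is $f_L$. Its parameters are given in Appendix~\ref{app:upper}.

\begin{theorem}\label{th:upper}
Let $\varphi(v)=v^b$ with $b>0$, let $0\le\gamma<\min\{1,\beta\}$, and assume $\rho(1+b)<\beta+p+b$, which holds whenever $\beta+p\ge1$. If $a=0$, assume also $\beta<2+b$. For every $\eta\in(0,1)$ there are $C_\eta$ and $N_\eta$, depending only on $\eta$, $\kappa$ and the exponents, such that for $N\ge N_\eta$ the refined estimator satisfies
$$\sup_{\mathcal P_a}\Pp\big(\|\widehat F-F^\dagger\|_\gamma^2>C_\eta\mathcal R_a(n,m)\big)\le\eta .$$
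\end{theorem}

The lower bounds hold for general link functions. Put
$$V(t)=\frac{t^{-p}}{N\varphi(t)}\Big(1+\frac{\overline K}{m\varphi(t)}\Big).$$
This function is decreasing. For large $N$, let $t_{n,m}$ be the solution of $V(t)=t^\beta$.

\begin{theorem}\label{th:lower}
Fix the exponents, $\gamma\in[0,1]$, and $\varphi$ as in Assumption~\ref{ass:link} with $\|\C\|=1$. Let $\kappa$ be large enough. There are $c>0$ and kernels on countable sets such that, for all large $N$ and every estimator $\widehat F$:
\begin{enumerate}[label=(\roman*)]
\item if $t^{-p}\le\overline K$ at $t=t_{n,m}$, and if $\beta+p\ge1$ or $m\ge n$, then
$$\sup_{\mathcal P_1}\Pp\big(\|\widehat F-F^\dagger\|_\gamma^2\ge c\,t_{n,m}^{\beta-\gamma}\big)\ge\tfrac15;$$
\item with $t=\psi^{-1}(m^{-1/2})$, we have $\sup_{\mathcal P_0}\Pp\big(\|\widehat F-F^\dagger\|_\gamma^2\ge t^\beta\varphi(t)\big)\ge\frac15$.
\end{enumerate}
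\end{theorem}

The laws used in the proof have bounded outcomes, and their marginals may be revealed to the estimator. For $\varphi(v)=v^b$, the quantity $t_{n,m}^{\beta-\gamma}$ has the order of the first two terms of \eqref{eq:rate}, and the bound in (ii) is the third. Theorems~\ref{th:upper} and~\ref{th:lower} therefore give the following.

\begin{corollary}\label{cor:minimax}
Let $\varphi(v)=v^b$, $1-p\le\beta<2+b$, $p\le\rho(1+b-p)$ and $0\le\gamma<\min\{1,\beta\}$. The minimax rate in probability over $\mathcal P_a$, for the least favourable kernels, is $\mathcal R_a(n,m)$. In particular, when $m\asymp n^x$, the rate $n^{-(\beta-\gamma)/(\beta+p+b)}$ is attainable if and only if
$$x\ge\max\Big\{1,\ \frac{b+\rho(1+b-p)}{\beta+p+b},\ (1-a)\frac{(2+2b)(\beta-\gamma)}{(\beta+b)(\beta+p+b)}\Big\}.$$
For $\beta<1-p$, the minimax rate is still $\mathcal R_a(n,m)$ provided $m\ge n$ and $\rho(1+b)<\beta+p+b$.
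\end{corollary}

This includes the optimality for $\beta<1$ conjectured in \cite[Example~1]{BV}.

\begin{remark}\label{rem:comp}
The embedding in Assumption~\ref{ass:1} gives $\operatorname{tr}\Lo_Z^{\alpha_Z}\le\kappa^2$, so the eigenvalues of $\Lo_Z$ are $\lesssim i^{-1/\alpha_Z}$. Our class thus corresponds to $p_Z=\alpha_Z$ in \cite{BV}. It follows that the singular values of $A$ satisfy $\sum_{j>i}s_j^2\lesssim i^{-1/\rho}$. For injective $T$ this forces $\mu_i^{1+b}\lesssim i^{-1-1/\rho}$, so $p$ can always be lowered until $p\le\rho(1+b-p)$. The compatibility condition therefore costs nothing in the identified case.
\end{remark}

\begin{example}[Polynomial link, equal sample sizes]
Let $m=n$. If $T$ is injective and $\rho(1+b)\le\beta+p$, Theorem~\ref{th:general} with $t=n^{-1/(\beta+p+b)}$ already gives the classical rate. If $\rho(1+b-p)>\beta+p$, no estimator attains that rate, whether its features are fixed or learned. Under a two-sided link condition, this answers the question of \cite{MLCG} on whether $m\asymp n$ requires learned features. The table gives the exponent $r$ in the squared $L_2$ rate $n^{-r}$ for $\beta=1$.
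\begin{center}
\begin{tabular}{ccc|cc|cc}
&&&\multicolumn{2}{c|}{identified}&\multicolumn{2}{c}{not identified}\\
$p$&$b$&$\rho$&\cite[Cor.~1]{BV}&minimax&\cite[Cor.~1]{BV}&minimax\\\hline
$1/2$&$1$&$1/3$&$3/16$&$2/5$&$3/20$&$2/5$\\
$1/2$&$2$&$4/5$&$5/54$&$4/15$&$5/63$&$4/15$\\
$1/4$&$1/4$&$1/2$&$4/15$&$2/3$&$4/21$&$1/2$
\end{tabular}
\end{center}
In the last column, the three rows are governed by the three terms of \eqref{eq:rate} in turn.
\end{example}

\begin{example}[Exponential link]
Let $\varphi(v)=\exp(1-v^{-r})$. Theorem~\ref{th:general} with $\lambda=N^{-1/4}$ gives the rate $(\ln N)^{-(\beta-\gamma)/r}$, with or without identification. Since $t_{n,m}\gtrsim(\ln N)^{-1/r}$, this rate is optimal when $\beta+p\ge1$ or $m\ge n$.
\end{example}

\section{Conclusion}\label{sec:conc}
A first sample much larger than the second is needed for only two reasons: a rough first stage, or an unknown null space. Formula \eqref{eq:rate} gives the cost of each.

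Some cases are not settled. For $\beta+p<1$ our bounds match only under the conditions at the end of Corollary~\ref{cor:minimax}. The endpoint $\beta=2+b$ without identification is covered only by Theorem~\ref{th:general}. If $\Lo_Z$ has faster eigenvalue decay than Remark~\ref{rem:comp} provides, the second term of \eqref{eq:rate} may be improvable. Finally, we keep the upper link condition, and our tuning uses the constants of the class.

\appendix
\section{Useful lemmas}\label{app:aux}
\subsection{The Hilbert scale}
Write $\Lambda=\Lambda(t)=\psi(\C)+\lambda$ and $F_t=PE_tF^\dagger$. For a bounded operator $D$ on $H$, let $\nn(D)$ and $\nn_\infty(D)$ be the mean and the essential supremum of $\|D\Phi_X(X)\|^2$. Then
\begin{equation}\label{eq:dim}
\nn((\C+t)^{-1/2})\le\sum_i\min\{1,\mu_i/t\}\lesssim t^{-p},\qquad \nn_\infty((\C+t)^{-1/2})\lesssim t^{-\alpha}.
\end{equation}
The first bound uses the eigenvalue decay, or $\operatorname{tr}\C\le\kappa$ if $p=1$. The second follows from $\|h\|_\infty^2\le\kappa^2\|h\|_\alpha^2\le\kappa^2t^{-\alpha}\|h\|_{\C+t}^2$. In the same way, $\|(\C_Z+\varepsilon)^{-1/2}\Phi_Z(Z)\|^2\lesssim\varepsilon^{-\alpha_Z}$ for every $\varepsilon>0$.

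\begin{lemma}\label{lem:scale}
Let $t\in(0,1]$ and $\gamma'\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item $P$ has norm at most $\kappa^2$ for $\|\cdot\|_\Lambda$ and for $\|\cdot\|_{\Lambda^{-1}}$.
\item $\Lambda\ge\frac12\varphi(t)(\C+t)$, and $\|h\|_{\gamma'}^2\le t^{-\gamma'}\varphi(t)^{-1}\|h\|_\Lambda^2$.
\item $\|T(F^\dagger-F_t)\|\lesssim\omega$ and $\|F_t\|_{\Lambda^{-1}}\lesssim\omega/\lambda$. If $\gamma'<\beta$, then $\|F^\dagger-F_t\|_{\gamma'}^2\lesssim t^{\beta-\gamma'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The link condition gives $\|Ph\|_{\psi(\C)}\le\kappa^2\|h\|_{\psi(\C)}$. This proves (i) for $\Lambda$, and duality gives it for $\Lambda^{-1}$. For (ii), treat the eigenvalues above and below $t$ separately.

Since $AP=A$, we have $T(F^\dagger-F_t)=T(\Id-E_t)F^\dagger$, whose norm is $\lesssim\omega$ by the upper link. By (i), $\|F_t\|_{\Lambda^{-1}}^2\lesssim\sup_{t\le v\le\|\C\|}v^{\beta-1}/\psi(v)\le\omega^2/\lambda^2$. Finally, \eqref{eq:target} gives $F^\dagger-F_t=\sum_vPh_v$, where $h_v=(E_{v/2}-E_v)F^\dagger$ and $v=t,t/2,\dots$. Parts (i) and (ii) at level $v$ give $\|Ph_v\|_{\gamma'}^2\lesssim v^{1-\gamma'}\|h_v\|^2\lesssim v^{\beta-\gamma'}$. Summing the norms proves the last claim.
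\end{proof}

\subsection{Concentration}
We use two forms of Bernstein's inequality for $m$ i.i.d.\ copies of a Hilbert-valued $v$. Each holds with probability at least $1-\eta$. If $\|v\|^2\le K$, $K\ge1$ and $\E\,v\otimes v\le\Id$, then by \cite{Min} and \cite[Chapter~7]{Tro},
\begin{equation}\label{eq:bern}
\Big\|\frac1m\sum_iv_i\otimes v_i-\E\,v\otimes v\Big\|\lesssim\sqrt{\frac{K\ell}m}+\frac{K\ell}m,\qquad\ell=\ln(eK/\eta).
\end{equation}
If $\|v\|\le M$, then $\|m^{-1}\sum_iv_i-\E v\|\lesssim(\ell\,\E\|v\|^2/m)^{1/2}+M\ell/m$ with $\ell=\ln(2/\eta)$ \cite{Pin}.

\begin{lemma}\label{lem:op}
Let $\zeta,\xi$ be jointly distributed random vectors whose second moment operators are at most $\Id$. Assume $\|\zeta\|^2\le K$ and $\|\xi\|^2\le K'$, with $1\le K,K'\le m/\ln m$. Let $\Xi_1,\Xi_2$ be the centred empirical versions of $h\mapsto\E[\langle\xi,h\rangle\zeta]$ on two independent samples of size $m$. With probability $1-O(1/m)$,
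$$\|\Xi_1\|^2\lesssim\frac{(K+K')\ln m}m,\qquad\|\Xi_1^*\Xi_2\|^2\lesssim\frac{K'(K+K')\ln^2m}{m^2}.$$
\end{lemma}
\begin{proof}
The first bound is \eqref{eq:bern} for $v=(\zeta,\xi)/\sqrt2$, read on the off-diagonal block.

For fixed $x$ with $\|x\|^2\le K$, the vector $\Xi_1^*x$ is a centred average of terms bounded by $K\sqrt{K'}$, with second moment at most $KK'$. Hence $\|\Xi_1^*x\|^2\le cKK'\ln m/m$ with probability $1-m^{-10}$. By Fubini's theorem and Markov's inequality, with probability $1-m^{-5}$ the set $\mathcal B$ of $x$ violating this bound has mass at most $m^{-5}$ under the law of $\zeta$.

Condition on such a first sample, on which the first bound also holds. Put $\zeta'=\one\{\zeta\notin\mathcal B\}\,\Xi_1^*\zeta/\sqrt{(K+K')\ln m/m}$. Then $\|\zeta'\|^2\lesssim K'$ and $\E\,\zeta'\otimes\zeta'\lesssim\Id$, so the first bound applies to $(\zeta',\xi)$ on the second sample. With probability $1-m^{-4}$ the truncation changes no observation, and it changes the mean in $\Xi_1^*\Xi_2$ by $O(m^{-4})$. The second bound follows.
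\end{proof}

\subsection{One regularised step}
Define $\delta_Z=\|(\C_Z+\varepsilon)^{-1/2}(\hC_Z-\C_Z)(\C_Z+\varepsilon)^{-1/2}\|$, which is nonincreasing in $\varepsilon$. We condition on fold $0$ and assume $\delta_Z\le1/2$. Put
$$W=\I_Z(\hC_Z+\varepsilon)^{-1/2},\quad B=W^*A,\quad G=B^*B,\quad y=W^*TF^\dagger,\quad\Xi_i=\hB_i-B.$$
Then $\E\hB_i=B$, $\E\widehat y=y$, $G=PGP$, $\|\zeta(Z)\|^2\lesssim K$ and $\E\,\zeta\otimes\zeta=W^*W\le2$.

\begin{lemma}\label{lem:pop}
\begin{enumerate}[label=(\roman*)]
\item $G\lesssim\psi(\C)$, and $\|B\Lambda^{-1/2}\|_\HS^2+\|B(G+\lambda)^{-1/2}\|_\HS^2\lesssim t^{-p}$.
\item $\|Ph\|_\Lambda\lesssim\|h\|_{G+\lambda}$ for all $h$.
\item If $e\in\ran P$ and $d=(G+\lambda)^{-1}B^*(Be+\tau)$, then $d\in\ran P$ and $\|e-d\|_\Lambda\lesssim\lambda\|e\|_{\Lambda^{-1}}+\|\tau\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper link gives $G\lesssim\psi(\C)$. By monotonicity of eigenvalues, both squared norms in (i) are $\lesssim\sum_i\min\{1,\psi(\mu_i)/\lambda\}$, which is $\lesssim t^{-p}$ by \eqref{eq:dim}.

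Next, $WW^*\ge\frac23\Lo_Z(\Lo_Z+\varepsilon)^{-1}\ge\frac13\one\{\Lo_Z\ge\varepsilon\}$, while $\|\one\{\Lo_Z<\varepsilon\}A\|^2\le\kappa^2\lambda$. So $\|Ah\|^2\le3\|Bh\|^2+\kappa^2\lambda\|h\|^2$, and the lower link gives (ii).

In (iii), $x=e-d$ lies in $\ran P$ and solves $(G+\lambda)x=\lambda e-B^*\tau$. Take the inner product with $x$ and use (i) and (ii).
\end{proof}

Let $D,O$ be fixed operators, $u,h$ fixed vectors, and $m',n'$ the fold sizes. Bounding the variance of an average by the second moment of one term gives
\begin{align}
\E\|D\Xi_i^*u\|^2&\le2\nn_\infty(D)\|u\|^2/m',\qquad\E\|\Xi_ih\|^2\lesssim K\|h\|_0^2/m',\label{eq:M1}\\
\E\|O\Xi_iD^*\|_\HS^2&\le\min\big\{2\|O\|_\HS^2\nn_\infty(D),\ \operatorname{ess\,sup}\|O\zeta\|^2\,\nn(D)\big\}/m',\label{eq:M2}\\
\E\|O(\widehat y-y-\Xi_ih)\|^2&\lesssim(1+\|h\|_\infty^2)\|O\|_\HS^2/\min\{n',m'\}.\label{eq:M3}
\end{align}

\begin{lemma}\label{lem:step}
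Let $R\ge\lambda$ and $Q=G+R$, and let $B':H\to H_Z$ satisfy $\|Q^{-1/2}(B'^*\hB_2-G)Q^{-1/2}\|\le1/2$. For $f\in H\otimes\Y$ put
$$\bar d=(G+\lambda)^{-1}B^*(y-Bf),\qquad\varrho=y-B(f+\bar d),\qquad\chi=\widehat y-y-\Xi_2(f+\bar d).$$
Then $d=(B'^*\hB_2+R)^{-1}B'^*(\widehat y-\hB_2f)$ exists. With $\xi=(B'-B)^*\varrho+B'^*\chi$, it satisfies
$$(B'^*\hB_2+R)(d-\bar d)=\xi-(R-\lambda)\bar d,\qquad\|d-\bar d\|_Q\le2\|\xi\|_{Q^{-1}}+2\|\bar d\|_{R-\lambda}.$$
\end{lemma}
\begin{proof}
The identity follows from $\lambda\bar d=B^*\varrho$. A Neumann series gives the existence of $d$ and, since $Q\ge R-\lambda$, the bound.
\end{proof}

\section{Proofs}\label{app:proofs}
\subsection{Proof of Theorem \ref{th:general}}
By \eqref{eq:bern}, $\delta_Z\le1/2$ with probability $1-\eta/4$. We apply Lemma~\ref{lem:step} with $B'=\hB_1$, $R=\lambda$ and $f=0$. Put $D=Q^{-1/2}$ and $h=\widehat F-\bar d$.

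\paragraph{Regularisation error}
By Lemma~\ref{lem:scale}(iii), $\|y-BF_t\|\lesssim\omega$. Lemma~\ref{lem:pop}(iii) then gives $\|F_t-\bar d\|_\Lambda\lesssim\omega$. Using Lemma~\ref{lem:scale} with $\gamma'=\gamma$ and $\gamma'=\alpha$, we obtain
\begin{equation}\label{eq:bias}
\|\bar d-F^\dagger\|_\gamma^2\lesssim t^{\beta-\gamma},\qquad\|\bar d\|_\infty\lesssim1,\qquad\|\varrho\|\lesssim\omega .
\end{equation}

\paragraph{Stochastic error}
If $a=1$, then $Q\asymp\Lambda$, so $\nn(D)\lesssim t^{-p}/\varphi(t)$ and $\nn_\infty(D)\lesssim t^{-\alpha}/\varphi(t)$. In all cases both quantities are at most $\kappa/\lambda$. By \eqref{eq:M2}, $\E\|\hB_iD\|_\HS^2\lesssim S:=t^{-p}+K\nn(D)/m$. Let $\Upsilon=\hB_1^*\hB_2-G=B^*\Xi_2+\Xi_1^*\hB_2$, and note that $(\Id-P)\xi=(\Id-P)\Xi_1^*(\varrho+\chi)$. Independence of the folds and \eqref{eq:M1}--\eqref{eq:M3} give
\begin{gather*}
\E\|D\Upsilon D\|_\HS^2\lesssim\frac{\nn_\infty(D)S}m\lesssim\delta_a^2,\qquad
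\E\|D\xi\|^2\lesssim\frac{\nn_\infty(D)\omega^2}m+\frac SN,\\
\E\|(\Id-P)\xi\|^2\lesssim\frac{\omega^2+K/N}m .
\end{gather*}
Apply Markov's inequality at level $\eta/4$ to each. For small $c$, Lemma~\ref{lem:step} applies and gives $\|h\|_Q\le2\|D\xi\|$. Also $\|Ph\|_\gamma^2\lesssim t^{-\gamma}\varphi(t)^{-1}\|h\|_Q^2$. For $a=1$ this proves the theorem, because $\nn_\infty(D)\omega^2\lesssim1$.

\paragraph{Null-space error}
For $a=0$, put $S'=(\omega^2+K/N)/(m\lambda^2)$. Then $\|h\|_Q^2\lesssim\eta^{-1}(t^{-p}/N+\lambda S')$, so $Ph$ obeys the claimed bound. Furthermore $\lambda(\Id-P)h=(\Id-P)(\xi-\Upsilon h)$ and $\Id-P=\sqrt\lambda(\Id-P)D$. Hence
$$\|(\Id-P)h\|_\gamma^2\lesssim\frac{\|(\Id-P)\xi\|^2}{\lambda^2}+\frac{\|D\Upsilon D\|^2\|h\|_Q^2}\lambda\lesssim\frac1{\eta^2}\Big(S'+\frac{\delta_0^2t^{-p}}{N\lambda}\Big).$$
Since $t^{-p}\le m\lambda$, the last fraction is at most $(t^{-2p}+K)/(Nm\lambda^2)$.\qed

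\subsection{Proof of Theorem \ref{th:upper}}\label{app:upper}
\subsubsection{Conventions}
By discarding observations we may assume $n\le m\le n^{c_1}$. For a large constant $c_1$, this leaves the order of $\mathcal R_a$ unchanged.

Constants $q,\theta,\vartheta\in(0,1)$ and $\Gamma\ge2$ will be chosen in this order. Those in $\lesssim$ depend on none of them. Those in $O(\cdot)$ may depend on $q,\theta,\vartheta,\eta$, but not on $\Gamma$. A quantity is \emph{negligible} if it is at most $n^{-c}$ for some $c>0$ and all large $n$, uniformly over the class and the levels. We write \emph{whp} for ``outside an event of negligible probability''. A nonnegative variable with negligible mean is negligible whp.

Let $t_\star=q^L$ be the smallest power of $q$ with $t_\star^{\beta-\gamma}\ge\Gamma\mathcal R_a$. Then $t_\star$ is negligible, $L=O(\ln n)$ and $V(t_\star)\le2t_\star^\beta/\Gamma$. Since $K\le t^{-p}\overline K$, every $t\in[t_\star,1]$ satisfies
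\begin{equation}\label{eq:small}
\frac{t^{-\alpha-p-b}}m+\frac{t^{-\alpha-2b}K}{m^2}\le t^{-\alpha}V(t)\le t_\star^{\beta-\alpha}.
\end{equation}
Moreover $(K+t^{-\alpha})/m$ is negligible, because $1/m\le t_\star^{\beta+p+b}$ and $\rho(1+b)<\beta+p+b$. Fold $0$ has size $\lfloor m/2\rfloor$. By \eqref{eq:bern}, $\delta_Z$ is negligible whp at all these levels.

\subsubsection{The estimated scale}
We claim that, whp,
\begin{equation}\label{eq:scale}
\psi(\hC)+\psi(u)\asymp\psi(\C)+\psi(u)\qquad\text{for all }u\ge t_\star .
\end{equation}
Let $\Sigma_0=\C+t_\star$, $\Sigma_1=\hC+t_\star$ and $r=(1+b)/2$. By \eqref{eq:dim},
$$\E\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\|_\HS^2\lesssim t_\star^{-\alpha-p}/m .$$
By \eqref{eq:small}, whp $\Sigma_1\ge\Sigma_0/2$ and $t_\star^{-b/2}\|\Sigma_1^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\|_\HS$ is negligible. For $x,x'\in[t_\star,\kappa+1]$ we have $|x^r-x'^r|\lesssim|x-x'|\max\{x,x'\}^{r-1}$, and therefore
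$$|(x/x')^r-1|\lesssim t_\star^{-b/2}|x-x'|/\sqrt{xx'}.$$
Comparing matrix entries between eigenbases of $\Sigma_1$ and $\Sigma_0$ gives $\|\Sigma_1^r\Sigma_0^{-r}-\Id\|_\HS\le1/2$. So $\Sigma_1^{1+b}\asymp\Sigma_0^{1+b}$, which implies \eqref{eq:scale}. From now on we condition on such a fold $0$.

\subsubsection{The thresholded instrument}
\begin{lemma}\label{lem:instr}
Let $t\in[t_\star,1]$, let the folds have size $m'$ with $m/m'=O(\ln^2n)$, and let $\varrho$ be fixed. Then, whp,
$$\|\Lambda^{-1/2}(\tB-B)^*\varrho\|\lesssim\vartheta\|\varrho\|,\qquad\|\Lambda^{-1/2}(\tB^*\hB_2-G)\Lambda^{-1/2}\|\lesssim\vartheta .$$
Moreover, whp over folds $3$ and $4$, the mean of $\|\tB\Lambda^{-1/2}\|_\HS^2$ over fold $1$ is $O\big(t^{-p}(1+\overline K/(m't^b))\big)$.
\end{lemma}
\begin{proof}
By \eqref{eq:scale} we may replace $\Lambda^{-1/2}$ by $D=\hL^{-1/2}$. We have $D\C D\lesssim t^{-b}$, $\nn(D)\lesssim t^{-p-b}$ and $\nn_\infty(D)\lesssim t^{-\alpha-b}$. The $O_k$ are orthogonal projections with sum $\Id$, and $O(\ln n)$ of them are nonzero. On the range of $O_k$ we have $(\hC_Z+\varepsilon)^{-1}\le2(\hC_Z+\varepsilon+\varepsilon_k)^{-1}$, so $\|O_k\zeta\|^2\lesssim2^{k\alpha_Z}\overline K$. Put $G_k=DB^*O_kBD$.

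\emph{Step 1: accuracy of the selection.} Expand $D\hB_3^*O_k\hB_4D-G_k$. By \eqref{eq:M2}, the two terms linear in $\Xi$ have mean squared norm $\lesssim t^{-\alpha-p-b}/m'$. By Lemma~\ref{lem:op}, the quadratic term has squared norm $\lesssim t^{-\alpha-2b}(K+t^{-\alpha})\ln^2m/m'^2$ whp. These are negligible by \eqref{eq:small}. So whp $\|D\hB_3^*O_k\hB_4D-G_k\|\le\vartheta_k/2$ for all $k\ge1$. In particular $\|(\Id-\Pi_k)G_k\|\le3\vartheta_k/2$.

\emph{Step 2: rank of $\Pi_k$.} Let $O_k\ne0$, $k\ge1$ and $\varepsilon'\ge2\varepsilon_k>\varepsilon$. A function $u$ in the range of $\one\{\Lo_Z\ge\varepsilon'\}$ equals $\I_Zg$ with $\|g\|^2\le\|u\|^2/\varepsilon'$. Then
$$W^*u=(\hC_Z+\varepsilon)^{-1/2}\big[\hC_Zg+(\C_Z-\hC_Z)g\big],\qquad\|O_kW^*u\|\le\big(\sqrt{2\varepsilon_k/\varepsilon'}+2\delta_Z\big)\|u\|.$$
Take $\varepsilon'=c\varepsilon_k/\vartheta_k$ with $c$ large. Since $\|AD\|\lesssim1$, we get
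$$G_k\le\tfrac14\vartheta_k\Id+4DA^*\one\{\Lo_Z<\varepsilon'\}AD .$$
By Assumption~\ref{ass:1}, the last operator has trace $\lesssim\varepsilon'^{\beta_Z}/\lambda=O(k^{2\beta_Z}2^{-k\beta_Z}t^{-p})$. By Step~1, the rank of $\Pi_k$ is at most the number of eigenvalues of $G_k$ above $\vartheta_k/2$. Thus $\operatorname{rank}\Pi_k=O(k^{2+2\beta_Z}2^{-k\beta_Z}t^{-p})$.

\emph{Step 3: conclusion.} Write $D(\tB-B)^*=M_1-M_2$, where
$$M_1=\sum_k\Pi_kD\Xi_1^*O_k,\qquad M_2=\sum_k(\Id-\Pi_k)DB^*O_k .$$
Orthogonality of the $O_k$ gives $\|M_2M_2^*\|\le\sum_{k\ge1}3\vartheta_k/2\le3\vartheta^2$ and $\|DB^*-M_2\|_\HS^2\lesssim t^{-p}$. Together with \eqref{eq:M2} and $\beta_Z>\alpha_Z$, it also gives
$$\E\|M_1\|_\HS^2\lesssim\frac{\overline K}{m't^b}\Big(t^{-p}+\sum_{k\ge1}2^{k\alpha_Z}\operatorname{rank}\Pi_k\Big)=O\Big(\frac{t^{-p}\overline K}{m't^b}\Big).$$
This proves the last claim.

By \eqref{eq:M1} and the Cauchy--Schwarz inequality, $\E\|M_1u\|^2=O(t^{-\alpha-b}\ln n/m')\|u\|^2$ for fixed $u$. This proves the first claim. Summing over a basis shows that $\|M_1BD\|_\HS$ is negligible whp. Finally,
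$$D(\tB^*\hB_2-G)D=(M_1-M_2)BD+D\tB^*\Xi_2D .$$
By \eqref{eq:M2}, the last term has mean squared norm $O((m/m')^2t^{-\alpha}V(t))$, which is negligible.
\end{proof}

\subsubsection{The identified case}
Let $a=1$. Use the single level $t_\star$ with $q=1/2$, and folds $1,\dots,4$ of size $\lfloor m/8\rfloor$. Here $G+\lambda\asymp\Lambda$. For small $\vartheta$, Lemma~\ref{lem:instr} allows us to apply Lemma~\ref{lem:step} with $B'=\tB$, $R=\lambda$ and $f=0$. By \eqref{eq:bias}, \eqref{eq:M3} and Markov's inequality, with probability at least $1-\eta$,
$$\|\widehat F-\bar d\|_\Lambda^2=O\big(\omega^2+t_\star^bV(t_\star)\big)=O(\omega^2).$$
Hence $\|\widehat F-F^\dagger\|_\gamma^2=O(t_\star^{\beta-\gamma})$, as required.

\subsubsection{Parameters in the non-identified case}
Let $a=0$. A subscript $l$ refers to the level $t_l=q^l$. Define
$$l_0=\Big\lfloor L\frac{\beta-\gamma}{\beta+b}\Big\rfloor,\quad s=t_{l_0},\quad x_l=\frac{(l-l_0)_+}{L-l_0},\quad\nu=\frac{\beta-\alpha}{4+2b},\quad u_l=t_\star^{(1-\nu)x_l},$$
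$$\theta_l=(t_l/u_l)^{1+b},\qquad g_l=\min\{1,(s/t_l)^{2+2b}\},\qquad w_l=(1+\min\{|l-l_0|,L-l\})^2 .$$
At level $l$, each of the six folds has size $m_l=\lfloor m/(50w_l)\rfloor$, and $\widehat y$ uses $\lfloor n/(50w_l)\rfloor$ observations. This is possible because $\sum_l1/w_l<4$.

We have $t_\star^{\beta-\gamma}\le s^{\beta+b}=O(t_\star^{\beta-\gamma})$. The third term of $\mathcal R_0$ therefore gives $m\ge s^{-2-2b}$. For $l\ge l_0$ we have $t_l=s^{1-x_l}t_\star^{x_l}$. In particular $\theta_l\le1$ and $\theta_lg_l$ is negligible for all $l$. Also, for some $c>0$,
\begin{equation}\label{eq:geo}
g_l\omega_l^2u_l^{-b-\gamma}=O\big(q^{c|l-l_0|}t_\star^{\beta-\gamma}\big).
\end{equation}
Indeed, the left side equals $s^{\beta+b}(s/t_l)^{2+b-\beta}$ for $l\le l_0$. For $l>l_0$ it is $O(t_\star^{\beta-\gamma+\nu x_l(b+\gamma)})$, and $t_\star^{x_l}\le q^{l-l_0}$.

Consider next
$$\Delta(u,t)=\frac{u^{1-\alpha}t^{-p}}{m\lambda}+\frac{u^{2-\alpha}K}{m^2\lambda^2},\qquad
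\Omega(u,t)=\frac{u^{2+b-\alpha}}{m\lambda^2}\Big(1+\frac K{mt^b}\Big).$$
For $t\ge s$, the bound $m\ge s^{-2-2b}$ gives $\Delta(1,t)\le2s^b$ and $\Omega(1,t)\le2(s/t)^{2+2b}$. By \eqref{eq:small}, both functions are at most $t_\star^{\beta-\alpha}$ at $(t_\star,t_\star)$, hence at most $t_\star^{(\beta-\alpha)/2}$ at $(u_L,t_L)$. They are sums of monomials, so they are convex in $(\ln u,\ln t)$. In these coordinates the points $(u_l,t_l)$, $l\ge l_0$, lie on the segment from $(1,s)$ to $(u_L,t_L)$. Consequently, for all $l$,
\begin{equation}\label{eq:path}
\Delta(u_l,t_l)\text{ is negligible},\qquad\Omega(u_l,t_l)\le2g_l .
\end{equation}

\subsubsection{Null-space error}
\begin{lemma}\label{lem:proj}
Condition on the data used before step \eqref{eq:proj} at level $l$, and suppose $\|\widetilde d_l\|_{\Lambda_l}=O(\omega_l)$. Let $d_l^\circ=(G+\lambda)^{-1}G\widetilde d_l$. Outside an event of probability $\eta/(10w_l)$ plus a negligible term, $f_l-f_{l-1}=d_l^\circ+z_l$, where
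\begin{enumerate}[label=(\roman*)]
\item $\|Pz_l\|_{\Lambda_l}/\omega_l$, $\|(\Id-P)z_l\|_\infty$ and $\max_{l\le k\le L}\|z_l\|^2/t_k^{\beta-1}$ are negligible;
\item $\|(\Id-P)z_l\|_\gamma^2=O(w_l^4q^{c|l-l_0|}t_\star^{\beta-\gamma})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the subscript $l$, except on $\theta_l$ and $m_l$. Let $R$ be the penalty in \eqref{eq:proj} and $Q=G+R$. Then
\begin{equation}\label{eq:Q}
Q\gtrsim\theta_l\Lambda(u)\gtrsim(\lambda/u)(\C+u).
\end{equation}
This follows from \eqref{eq:scale} if $l>l_0$, and from $u=1$ and $Q\ge\lambda$ otherwise.

\emph{Step 1: the error from fold 6.} Let $\delta=\|\Lambda^{-1/2}B^*\Xi_6\Lambda^{-1/2}\|$. By \eqref{eq:M2} and Markov's inequality at level $\eta/(30w)$, we have $\delta^2=O(w^2t^{-\alpha-p-b}/m)$, which is negligible. By Lemma~\ref{lem:pop}(ii), the operator $B^*\hB_6+\lambda$ is then coercive on $\ran P$ for $\|\cdot\|_\Lambda$. Also $\|d^\circ\|_\Lambda\lesssim\|B\widetilde d\|=O(\omega)$. So there is $z'\in\ran P$ with
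$$(B^*\hB_6+\lambda)z'=B^*\Xi_6(\widetilde d-d^\circ),\qquad\|z'\|_\Lambda=O(\delta\omega).$$
The vector $d'=d^\circ+z'$ satisfies $\lambda d'=B^*v$, where $v=\hB_6(\widetilde d-d')$.

We bound $\hB_6(\widetilde d-d^\circ)$ by \eqref{eq:M1} and Markov's inequality at level $\eta/(30w)$. For $\hB_6z'$, Lemma~\ref{lem:op} gives $\|\hB_6\Lambda^{-1/2}\|^2\lesssim1+K\ln m/(m_lt^b)$ whp, and the factor $\delta^2$ absorbs the logarithm. Thus
$$\|v\|^2=O(w^2)\big(1+K/(mt^b)\big)\omega^2 .$$

\emph{Step 2: the error from fold 5.} Expand $Q^{-1/2}(\hB_5^*\hB_6-G)Q^{-1/2}$ and use \eqref{eq:Q}. Bound the linear terms by \eqref{eq:M2} and the quadratic term by Lemma~\ref{lem:op} with $K'\asymp u^{-\alpha}$. Up to logarithmic factors, the resulting bounds on the squared norms are $\Delta+\Delta^2$, with $\Delta=\Delta(u,t)$. By \eqref{eq:path}, the operator has norm at most $1/2$ whp. So the inverse in \eqref{eq:proj} exists, and $z''=f_l-f_{l-1}-d'$ solves
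$$(\hB_5^*\hB_6+R)z''=\Xi_5^*v-(R-\lambda)d'.$$
The vector $v$ is independent of fold $5$, and $\nn_\infty(Q^{-1/2})\lesssim u^{1-\alpha}/\lambda$. By \eqref{eq:M1}, Markov's inequality at level $\eta/(30w)$, and \eqref{eq:path},
\begin{equation}\label{eq:z}
\|z''\|_Q^2=O\big(w^4\Omega(u,t)+\one_{\{l>l_0\}}\big)\theta_l\omega^2=O(w^4g\,\theta_l\omega^2).
\end{equation}

\emph{Step 3: the claims for $z=z'+z''$.} We have $(\Id-P)z=(\Id-P)z''$. By Lemma~\ref{lem:scale} at level $u$, \eqref{eq:Q} and \eqref{eq:z},
$$\|(\Id-P)z\|_{\gamma'}^2=O(w^4g\,\omega^2u^{-b-\gamma'})\qquad(0\le\gamma'\le1).$$
For $\gamma'=\gamma$, this and \eqref{eq:geo} give (ii). For $\gamma'=\alpha$, the bound is $O(w^4g\,t^{\beta-\alpha})$, which is negligible, and this controls the supremum norm. Next, $\|Pz\|_\Lambda\lesssim\|z'\|_\Lambda+\|z''\|_Q$ is a negligible multiple of $\omega$.

It remains to compare $\|z\|^2$ with $t^{\beta-1}$ and $t_\star^{\beta-1}$, since $t_k^{\beta-1}$ lies between them. Use $\|z'\|^2\le\|z'\|_\Lambda^2/\lambda$ and $\|z''\|^2\le\|z''\|_Q^2/\lambda$. The ratio to $t^{\beta-1}$ is $O(\delta^2+w^4g\theta_l)$. By $1/m\le t_\star^{\beta+p+b}$ and \eqref{eq:geo}, the ratio to $t_\star^{\beta-1}$ is
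$$O\big(w^2t^{\beta-\alpha}(t_\star/t)^{1+p+b}+w^4(t_\star/u)^{1-\gamma}\big).$$
Both are negligible, because $t_\star/u\le t_\star^\nu$ and $\gamma<1$.
\end{proof}

\subsubsection{Induction over the levels}
Put $e_l=F_{t_l}-Pf_{l-1}\in\ran P$ and
$$\pi_l=\omega_l+\lambda_l\|e_l\|_{\Lambda_l^{-1}}+\sqrt\theta\,\|e_l\|_{\Lambda_l}.$$
We show by induction that $\pi_l\le c_0\omega_l$ for a constant $c_0$, and that the conclusions of Lemma~\ref{lem:proj} hold at every level.

\emph{Step 1: consequences of $\pi_l\le c_0\omega_l$.} We apply Lemma~\ref{lem:step} to \eqref{eq:fit}, with $f=f_{l-1}$. Here $Q\gtrsim\theta\Lambda$, so by Lemma~\ref{lem:instr} its hypothesis holds whp if $\vartheta$ is a small multiple of $\theta$. We have $y-Bf=Be_l+\tau$ with $\|\tau\|\lesssim\omega_l$. By Lemma~\ref{lem:pop}, $\|e_l-\bar d\|_\Lambda+\|\varrho\|\lesssim\pi_l$. The function
$$f+\bar d=F_{t_l}-(e_l-\bar d)+\sum_{k<l}(\Id-P)z_k$$
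has supremum norm $O(1)$, by Lemmas~\ref{lem:scale} and~\ref{lem:proj}(i). By \eqref{eq:M3}, Lemma~\ref{lem:instr} and Markov's inequality at level $\eta/(10w_l)$,
$$\|\Lambda^{-1/2}\tB^*\chi\|^2=O\big(w_l^3t_l^bV(t_l)\big)=O\big(w_l^3q^{\beta(L-l)}/\Gamma\big)\omega_l^2 .$$
For $\Gamma$ large this is at most $\theta\omega_l^2$, for every $l$. Lemma~\ref{lem:step} now gives $\|\widetilde d_l-\bar d\|_Q\lesssim\pi_l$. Hence $\|B(\widetilde d_l-e_l)\|\lesssim\pi_l$ and $\|\widetilde d_l\|_\Lambda=O(\omega_l)$, so Lemma~\ref{lem:proj} applies at level $l$.

Use Lemma~\ref{lem:pop}(iii) with $\tau=B(\widetilde d_l-e_l)$, and then $\lambda_ld_l^\circ=B^*B(\widetilde d_l-d_l^\circ)$ together with $G\lesssim\psi(\C)$. This yields
\begin{equation}\label{eq:ind}
\|e_l-d_l^\circ\|_{\Lambda_l}\lesssim\pi_l,\qquad\|d_l^\circ\|_{\Lambda_k^{-1}}\lesssim\pi_l/\lambda_l\quad\text{for every }k .
\end{equation}

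\emph{Step 2: the bound on $\pi_l$.} Suppose the claims hold below $l$. Since $Pf_{l-1}=\sum_{k<l}(d_k^\circ+Pz_k)$, Lemma~\ref{lem:scale}(iii), \eqref{eq:ind} and Lemma~\ref{lem:proj}(i) give
$$\lambda_l\|e_l\|_{\Lambda_l^{-1}}\lesssim\omega_l+c_0\lambda_l\sum_{k<l}\frac{\omega_k}{\lambda_k}+\sqrt{\lambda_l}\sum_{k<l}\|z_k\|
\lesssim\Big(1+c_0\sum_{j\ge1}q^{j(2+b-\beta)/2}\Big)\omega_l .$$
For $l\ge1$ we have $e_l=(F_{t_l}-F_{t_{l-1}})+(e_{l-1}-d_{l-1}^\circ)-Pz_{l-1}$. The first term has $\Lambda_l$-norm $\lesssim\omega_{l-1}$ by Lemma~\ref{lem:scale}(i) and $\|F^\dagger\|_\beta\le\kappa$. So $\|e_l\|_{\Lambda_l}\lesssim(1+c_0)\omega_{l-1}$. For $l=0$ we have $\|e_0\|_{\Lambda_0}\lesssim1$. Altogether,
$$\pi_l\le c'\Big(1+c_0\sum_{j\ge1}q^{j(2+b-\beta)/2}+\sqrt\theta\,(1+c_0)q^{-(\beta+b)/2}\Big)\omega_l,$$
where $c'$ depends only on $\kappa$ and the exponents. Take $c_0=3c'$. Choose $q$ so that the second term in the bracket is at most $1$, and then $\theta$ so that the third is. This closes the induction.

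\emph{Step 3: conclusion.} The exceptional events have total probability at most $\sum_l\eta/(5w_l)+o(1)\le\eta$. Outside them,
$$F^\dagger-f_L=(F^\dagger-F_{t_\star})+(e_L-d_L^\circ-Pz_L)-\sum_{l\le L}(\Id-P)z_l .$$
Each of the three terms has $\gamma$-norm $O(t_\star^{(\beta-\gamma)/2})$. For the first two, use Lemma~\ref{lem:scale}, \eqref{eq:ind} and Lemma~\ref{lem:proj}(i). For the third, use Lemma~\ref{lem:proj}(ii) and $w_l\le(1+|l-l_0|)^2$.\qed

\subsection{Proof of Theorem \ref{th:lower}}
The symbols introduced in this subsection are local to it. It suffices to treat $\Y=\mathbb R$. For each $(n,m)$ we construct kernels on finite sets. Block-diagonal kernels on the disjoint unions of these sets then serve for all $(n,m)$ at once.

In each construction $Y\in\{\pm1\}$ has conditional mean $TF^\dagger(Z)$ and is independent of $X$ given $Z$, so \eqref{eq:model} holds. We write $\mathsf H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. This is subadditive over products, and $\mathsf H$ bounds the total variation distance. Two signs with means $x,x'\in[-\frac12,\frac12]$ satisfy $\mathsf H^2\lesssim(x-x')^2$.

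\subsubsection{Part (i)}
We hide the first stage behind random signs, in the spirit of the mixture bounds of \cite{Rob}.

\begin{lemma}\label{lem:mix}
Let $\mu_\pm,\nu_\pm$ be probability measures and $M_\tau=\frac12\sum_{\varsigma=\pm}\mu_\varsigma\otimes\nu_{\tau\varsigma}$. Then
$$\mathsf H^2(M_+,M_-)\le2\min\{1,\mathsf H^2(\mu_+,\mu_-)\}\,\mathsf H^2(\nu_+,\nu_-).$$
\end{lemma}
\begin{proof}
Write $\mu_\pm=(1\pm f)\bar\mu$ and $\nu_\pm=(1\pm g)\bar\nu$, where bars denote averages. Then $M_\pm=(1\pm fg)\,\bar\mu\otimes\bar\nu$. Now use $x^2\le(\sqrt{1+x}-\sqrt{1-x})^2\le2x^2$ for $|x|\le1$.
\end{proof}

\paragraph{The design}
Let $t=t_{n,m}$, which tends to $0$, and write $\varphi=\varphi(t)$. Choose a prime $J\in[t^{-p}/2,t^{-p}]$. We define subsets $S_1,\dots,S_{K_0}$ of $\{1,\dots,J\}$, each of size $d$.
\begin{itemize}
\item \emph{Case 1: $\overline K\le m\varphi$.} Then $Nt^{\beta+p}\varphi\le2$. Take $d=1$, $K_0=J$ and $S_k=\{k\}$.
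\item \emph{Case 2: $\overline K>m\varphi$.} Then $Nmt^{\beta+p}\varphi^2\le2\overline K$ and $\overline K\ge N\varphi\ge t^{-\beta-p}$, so $J^2/\overline K\to0$. Take $d=\min\{\lceil1/\varphi\rceil,\lfloor J/2\rfloor\}$, and let $K_0$ be the largest multiple of $J(J-1)$ not exceeding $\overline K$. Let $S_k$ run equally often through the progressions $\{x+iy:1\le i\le d\}$ modulo $J$, indexed by $x$ and $y\ne0$.
\end{itemize}
In both cases $K_0\le\overline K$. Each point lies in a fraction $d/J$ of the sets, and each pair in a fraction $d(d-1)/(J(J-1))$. Put $\pi=\sqrt{d\varphi}/4\le1/2$.

\paragraph{The laws}
Let $Z=(k,z_1,z_2,z_3)$ be uniform on $\{1,\dots,K_0\}\times\{\pm1\}^3$, and let $X=(\iota,\sigma)\in\{0,\dots,J\}\times\{\pm1\}$. For signs $\varsigma_{kj}$ and $1\le j\le J$, set
$$\Pp(\iota=0\mid Z)=\frac12+\frac{z_1}8,\qquad\Pp(\iota=j\mid Z)=\frac{1-\pi}{2J}-\frac{z_1}{8J}+\frac\pi{2d}\one_{S_k}(j),$$
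$$\E[\sigma\one\{\iota=j\}\mid Z]=\frac\pi{4d}z_3\varsigma_{kj}\one_{S_k}(j).$$
Let $e_j=\sqrt{2J}\,\sigma\one\{\iota=j\}$, $e_0=\sqrt2\,\sigma\one\{\iota=0\}$ and $e_*=2\one\{\iota=0\}-1$. For signs $\tau_j$ and a small constant $c_2$, put
$$g=h\sum_{j=1}^J\tau_je_j,\qquad h^2=c_2t^\beta/J,\qquad F^\dagger=e_0+g .$$
Complete the law of $(X,Z)$ by
$$Te_0=z_2/8-\upsilon Tg,\qquad\upsilon=\one\{m<n\}.$$
Thus $TF^\dagger=z_2/8+(1-\upsilon)Tg$, and only a sample of size $N$ depends on $\tau$. Since $\|g\|_\infty\to0$, the conditional means of $\sigma$ given $(\iota,Z)$ and of $Y$ given $Z$ lie in $[-\frac12,\frac12]$. The marginal of $X$ is fixed: $\sigma$ is an independent uniform sign, $\Pp(\iota=0)=1/2$ and $\Pp(\iota=j)=1/(2J)$.

Let $\Lo_X$ have eigenvalue $1$ on $\operatorname{span}\{1,e_*,e_0\}$ and $t$ on its orthogonal complement. Let $\Lo_Z$ have eigenvalue $1$ on $\operatorname{span}\{1,z_1,z_2\}$ and $(8K_0)^{-1/\alpha_Z}$ on its orthogonal complement. This defines the kernels.

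\paragraph{Membership in $\mathcal P_1$}
Boundedness, eigenvalue decay and both embeddings hold, because $Jt^\alpha\le Jt^p\le1$ and $Z$ takes $8K_0$ values. Also $\|F^\dagger\|_\beta^2=1+c_2$ and $Te_*=z_1/4$. For a centred function $f$ of $\iota$ that vanishes at $\iota=0$, the design property gives
$$\|Tf\|^2=\frac{\pi^2}{2d}\cdot\frac{J-d}{J-1}\|f\|^2\asymp\varphi\|f\|^2 .$$
The Gram matrix of $(Te_j)_{j\ge1}$ is $\frac{\pi^2}{8d}(\Id+M)$, where $M$ has zero diagonal. In Case~1, $M=0$. In Case~2, for independent uniform $\varsigma_{kj}$, each entry of $M$ has second moment at most $1/K_0$. So $\|M\|\le1/2$ with probability at least $1-4J^2/K_0\to1$.

The functions $1,z_1,z_2$, the space of the $Tf$ and the span of the $Te_j$ are mutually orthogonal. Hence, when $\|M\|\le1/2$, the operator $T$ is injective and satisfies the link condition. The term $\upsilon Tg$ does not affect this, since $\varphi\|g\|_0^2\to0$. Finally,
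$$\|A_0\|_\HS^2\lesssim1+K_0^{1/\rho}(Jt+\upsilon t^\beta)\varphi\lesssim1+\upsilon t^{\beta+p-1}\lesssim1 .$$

\paragraph{Testing one coordinate}
Give all $\tau_j$ and $\varsigma_{kj}$ independent uniform priors, and fix $j$. Reveal all instruments, all values of $\iota$, and all $\tau_{j'},\varsigma_{kj'}$ with $j'\ne j$. This information is independent of $\tau_j$ and of the $\varsigma_{kj}$. Conditionally on it and on $\tau_j$, observations with different values of $k$ are independent, and only those with $j\in S_k$ depend on $\tau_j$.

Fix such a $k$. The signs $\sigma$ with $\iota=j$ have a joint law $\mu_{\varsigma_{kj}}$. The outcomes (if $\upsilon=0$) or the signs with $\iota=0$ (if $\upsilon=1$) have a joint law $\nu_{\tau_j\varsigma_{kj}}$. On average over the revealed information, one observation contributes $\lesssim h^2\varphi J/(dK_0)$ to $\mathsf H^2(\nu_+,\nu_-)$. In Case~2, one observation contributes
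$$\lesssim\frac1{K_0}\cdot\frac{(\pi/d)^2}{1/J+\pi/d}\lesssim\frac\varphi{K_0}$$
to $\mathsf H^2(\mu_+,\mu_-)$, because either $\pi\ge1/4$ or $d\ge J/3$.

No observation contributes to both sums, and distinct observations are independent. So the mean of the product of the sums is at most the product of their means. Apply Lemma~\ref{lem:mix} and sum over the $K_0d/J$ relevant values of $k$. The squared Hellinger distance between the laws under $\tau_j=1$ and $\tau_j=-1$ is
$$\lesssim Nh^2\varphi\quad\text{in Case 1},\qquad\lesssim Nmh^2\varphi^2/K_0\quad\text{in Case 2}.$$
Both bounds are $\lesssim c_2$. For small $c_2$, every estimate of $\tau_j$ is therefore wrong with probability at least $2/5$.

\paragraph{Conclusion}
Following Assouad's argument, estimate $\tau_j$ by the sign of $\langle\widehat F,e_j\rangle_{L_2}$. The number of errors has mean at least $2J/5$, so it is at least $J/5$ with probability at least $1/4$. On that event, $\|\widehat F-F^\dagger\|_\gamma^2\ge t^{-\gamma}h^2J/5=c_2t^{\beta-\gamma}/5$. Removing the event $\|M\|>1/2$, of prior probability $o(1)$, proves (i).

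\subsubsection{Part (ii)}
Here $\lambda=t\varphi=m^{-1/2}$. Let $Z$ be a uniform sign and $X=(\sigma_1,\sigma_2)\in\{\pm1\}^2$. For $\tau=\pm1$, set
$$\Pp_\tau(X=(\sigma_1,\sigma_2)\mid Z=z)=\frac14\Big(1+\frac z4\big(\tau\lambda\sigma_1+\sqrt\varphi\,\sigma_2\big)\Big).$$
Then $X$ is uniform. Let $\Lo_Z=\Id$, and let $\Lo_X$ have eigenvalue $t$ on $\sigma_2$ and $1$ on $1,\sigma_1,\sigma_1\sigma_2$. The space $\ran P=\ran A^*$ is spanned by $1$ and
$$g_\tau=\tau\sqrt\varphi\,\sigma_1+\sigma_2,\qquad\text{with}\qquad Tg_\tau=\tfrac14\sqrt\varphi\,(1+\lambda)z,\qquad\|g_\tau\|_{\psi(\C)}^2=2\varphi .$$
So the lower link condition holds, and the upper one is immediate. Take $F^\dagger_\tau=t^{\beta/2}g_\tau$. It lies in $\ran P$ and has $\|F_\tau^\dagger\|_\beta^2\le2$, so both laws belong to $\mathcal P_0$.

The law of the second sample does not depend on $\tau$. One observation of $(X,Z)$ has $\mathsf H^2\le\lambda^2/8$, so the two laws of the data are at total variation distance at most $8^{-1/2}$. Every test between them therefore errs with probability above $1/5$ under one of the two. Since $\|F_+^\dagger-F_-^\dagger\|_\gamma^2=4t^\beta\varphi$, part (ii) follows.\qed

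\end{document}
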